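\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator*{\Res}{Res}

\title{Hilbert series of secant varieties as infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
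For a smooth projective variety of any dimension in a sufficiently ample embedding, we prove a product formula for the Hilbert series of its secant varieties of every order. In particular, their Hilbert functions are universal polynomials in the Chern numbers. For surfaces we evaluate the product in closed form, which extends Lehn's formula from the degree of a secant variety to its whole Hilbert function.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq 1$, embedded by the complete linear system of a very ample line bundle $L$. For $k\geq 1$, the \emph{secant variety} $\sigma_k$ is the closure of the union of the linear spans of $k$ points of $X$. Let $h_k(\ell)$ be the dimension of the degree $\ell$ part of its homogeneous coordinate ring. We wish to determine the Hilbert series
\[
H_k(t)=\sum_{\ell\geq 0}h_k(\ell)\,t^\ell
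\]
for all $k$; by convention $H_0(t)=1$. We say that a statement holds for \emph{sufficiently ample} $L$ if there is a line bundle $L_0$, depending only on $X$ and $k$, such that it holds whenever $L\otimes L_0^{-1}$ is nef.

The degree of $\sigma_k$, which is the leading coefficient of $H_k$ at $t=1$, has received the most attention. For surfaces it is given by a generating function conjectured by Lehn \cite{Lehn} and proved by Marian, Oprea and Pandharipande \cite{MOP17,MOP19} and Voisin \cite{Voi}. In every dimension it is a universal polynomial in the Chern numbers of $(X,L)$, by a theorem of Rennemo \cite{Ren}. The full Hilbert function has been computed for curves by Ein, Niu and Park \cite[Theorem~4.4]{ENP}, through a recursion, and for $k\leq 3$ in every dimension by Choi and Park \cite[Theorem~1.2]{CP}. For surfaces, Choi, Lacini, Park and Sheridan \cite{CLPS} prove vanishing theorems which express it through Euler characteristics on the Hilbert schemes of points $X^{[k]}$.

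These results on the Hilbert function all resolve $\sigma_k$ by a projective bundle over $X^{[k]}$, and $X^{[k]}$ is smooth only when $n\leq 2$ or $k\leq 3$. Any birational model serves to compute the degree. The Hilbert function, however, is sensitive to the singularities of $\sigma_k$ and to projective normality, and outside this range the method gives no control over either.

We obtain a formula with no restriction on $n$ or $k$. Theorem \ref{thm:product} states that, for sufficiently ample $L$, the series $H_k(t)$ is the coefficient of $z^k$ in
\[
\frac{1}{1-z}\prod_{1\leq j\leq \ell}\left(1-z^jt^\ell\right)^{-\chi\left(X,\,L^{\otimes\ell}\otimes e_{j\ell}(\Omega_X)\right)}.
\]
Here the $e_{j\ell}$ are virtual Schur functors, defined by a calculation on affine space. It follows that the Hilbert function and the Hilbert polynomial of $\sigma_k$ are universal polynomials in the Chern numbers. For surfaces, Theorem \ref{thm:surface} evaluates the product in terms of four explicit algebraic functions. We do not have such an evaluation for $n\geq 3$, and our bound $L_0$ is not effective.

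The proof of the product formula replaces the Hilbert scheme by the locus in $X^\ell$ of tuples with at most $k$ distinct entries. One must control the cohomology of its ideal sheaf for all $\ell$ with a single $L$. We do so using noetherianity up to symmetry, due to Cohen \cite{Coh}, Aschenbrenner and Hillar \cite{AH}, and Hillar and Sullivant \cite{HS}. Other noetherianity theorems have been used to bound the equations of secant varieties in \cite{DK} and \cite{Sam}. We then move the calculation to the small diagonal by inclusion--exclusion, following an idea found in the work of Li \cite{Li} and Rennemo \cite{Ren}, and in Okounkov's treatment of factorizable sheaves \cite[Section~5.3]{Oko}. The evaluation for surfaces uses \cite{CLPS}, Lehn's formula, and a functional equation and method of G\"ottsche and Mellit \cite{GM}.

Section \ref{s:SD} relates secant varieties to unions of diagonals, and Section \ref{s:PO} sets up the plethystic operations which define the $e_{j\ell}$. In Section \ref{s:MT} we state the theorems and compare them, in examples, with earlier formulas. Sections \ref{s:UV} and \ref{s:LD} contain the vanishing theorem and the reduction to the small diagonal. We combine them in Section \ref{s:PP} to prove the product formula, and we treat surfaces in Section \ref{s:ES}.

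\section{Secant varieties and diagonals}\label{s:SD}

\subsection{Polarization}
For a nonempty finite set $\beta$ and $j\geq 0$, let $D_\beta^j\subset X^\beta$ be the reduced closed subscheme of tuples with at most $j$ distinct entries. Let $\cI_\beta^{j+1}$ be its ideal sheaf. Since $D_\beta^0$ is empty, we obtain a filtration
\[
\cO_{X^\beta}=\cI_\beta^1\supset\cI_\beta^2\supset\cdots\supset\cI_\beta^{|\beta|+1}=0,
\qquad \cF_\beta^j=\cI_\beta^j/\cI_\beta^{j+1}.
\]
When $\beta$ is $[\ell]=\{1,\ldots,\ell\}$ we use the subscript $\ell$. Forms of degree $\ell$ on the ambient projective space are the same as $\fS_\ell$-invariant sections of $L^{\boxtimes\ell}$ on $X^\ell$. The following is classical; see e.g.\ \cite{LM}.

\begin{lem}\label{lem:polar}
A form of degree $\ell\geq 1$ vanishes on $\sigma_k$ if and only if the corresponding section of $L^{\boxtimes \ell}$ vanishes on $D_\ell^k$.
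\end{lem}

\begin{proof}
Let $F$ be the symmetric multilinear form, let $v_1,\ldots,v_k$ lie in the affine cone over $X$, and put $v=\sum\lambda_iv_i$. The coefficient of $\lambda_1^{\mu_1}\cdots\lambda_k^{\mu_k}$ in $F(v,\ldots,v)$ is a nonzero multiple of the value of $F$ on the tuple in which each $v_i$ occurs $\mu_i$ times.
\end{proof}

\subsection{Diagonals attached to set partitions}
Order the set partitions of $[\ell]$ so that $\pi\leq\pi'$ when $\pi$ refines $\pi'$, and let $\hat1$ be the partition with one block. Define the reduced closed subscheme
\[
D_\pi^k=\Big\{x\in X^\ell \;\Big|\; \sum_{\beta\in\pi}\#\{x_i : i\in\beta\}\leq k\Big\}.
\]
Then $D^k_{\hat1}=D_\ell^k$, and $D_\pi^k\subset D_{\pi'}^k$ whenever $\pi\leq\pi'$.

\begin{lem}\label{lem:filt}
The structure sheaf of $D_\pi^k$ has a filtration, compatible with permutations of the coordinates, whose graded pieces are
\[
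\bigoplus_{\sum j_\beta=j}\ \mathop{\boxtimes}_{\beta\in\pi}\cF_\beta^{j_\beta},\qquad 1\leq j\leq k.
\]
\end{lem}

\begin{proof}
Let $\cI_\pi^j$ be the sum of the ideals $\boxtimes_\beta\,\cI_\beta^{j_\beta}$ with $\sum j_\beta\geq j$. Work on a product of affine open sets $U_\beta\subset X^\beta$, and split the filtration of each vector space $\cO(U_\beta)$. The coordinate ring of the product becomes a direct sum of pieces indexed by tuples $(j_\beta)$, and $\cI_\pi^j$ is the sum of the pieces with $\sum j_\beta\geq j$. Hence $\cI_\pi^j/\cI_\pi^{j+1}$ is the displayed sheaf.

Now $D_\pi^k$ is the union of the reduced schemes $\prod_\beta D_\beta^{i_\beta}$ with $\sum i_\beta=k$. The ideal of such a product is the sum of the pieces for which $j_\beta>i_\beta$ for some $\beta$. A piece lies in all of these ideals exactly when $\sum j_\beta>k$, so the ideal of $D_\pi^k$ is $\cI_\pi^{k+1}$.
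\end{proof}

\subsection{Resolution of singularities for surfaces}
Suppose that $X$ is a surface, with canonical bundle $K$. A line bundle $M$ on $X$ gives a tautological bundle $M^{[k]}$ of rank $k$ on $X^{[k]}$, and a line bundle $M_{(k)}$ pulled back from the symmetric product. With $E=\det\cO_X^{[k]}$ one has $\det M^{[k]}=M_{(k)}\otimes E$, and the canonical bundle of $X^{[k]}$ is $K_{(k)}$. The next result is contained in \cite[Proposition~3.25, Theorems~5.3 and~5.4]{CLPS}; see also \cite[Theorem~2.2 and Remark~3.2]{CP}.

\begin{prop}[Choi--Lacini--Park--Sheridan]\label{prop:CLPS}
Let $X$ be a surface, let $k\geq 2$, and let $L$ be sufficiently ample. Then $\sigma_k$ is projectively normal, and the natural resolution $\alpha:\PP(L^{[k]})\to\sigma_k$ satisfies
\[
R\alpha_*\left(\cO(-k)\otimes L_{(k)}\otimes E^{\otimes 2}\right)=\cI_{\sigma_{k-1}/\sigma_k}.
\]
Moreover $H^i(\cI_{\sigma_{k-1}/\sigma_k}(\ell))=0$ for $i>0$ and $\ell>0$.\qed
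\end{prop}

Write $S_tV=\sum_m t^mS^mV$ for a vector bundle $V$. By the proposition, for $\ell>0$ the difference $h_k(\ell)-h_{k-1}(\ell)$ is the Euler characteristic of $\cO(\ell-k)\otimes L_{(k)}\otimes E^{\otimes2}$. Pushing forward to $X^{[k]}$ gives
\begin{equation}\label{eqn:hilb}
H_k(t)-H_{k-1}(t)=t^k\,\chi\left(X^{[k]},\,S_tL^{[k]}\otimes\det L^{[k]}\otimes E\right).
\end{equation}
This also holds for $k=1$, since a sufficiently ample $L$ is normally generated and its positive powers have no higher cohomology.

\section{Plethystic operations}\label{s:PO}

Let $f$ be a power series without constant term in $z$, $t$ and $q=(q_1,\ldots,q_n)$. For a series $g$ of symmetric functions, $g[f]$ is obtained by replacing each power sum $p_r$ with $f(z^r,t^r,q_1^r,\ldots,q_n^r)$. Put $\eta=\exp(\sum_r p_r/r)-1$ and $\Exp(f)=1+\eta[f]$. Thus $\Exp$ takes a sum $\sum a_mm$ of monomials to $\prod(1-m)^{-a_m}$. Its inverse is denoted $\Log$.

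Apply the definitions of Section \ref{s:SD} with $\C^n$ in place of $X$. Taking characters for the torus which acts on the coordinate functions with weights $q_1,\ldots,q_n$, we define power series $e_{j\ell}(q)$ by
\begin{equation}\label{eqn:local}
1+\sum_{1\leq j\leq\ell}z^jt^\ell\ch\Gamma\big((\C^n)^\ell,\cF_\ell^j\big)^{\fS_\ell}
=\Exp\Bigg(\sum_{1\leq j\leq\ell}\frac{e_{j\ell}(q)\,z^jt^\ell}{(1-q_1)\cdots(1-q_n)}\Bigg).
\end{equation}
Each $e_{j\ell}$ is determined by the multigraded Hilbert series of finitely many explicit modules, and so can be computed.

\begin{example}
The sheaf $\cF^1_\ell$ is the structure sheaf of the small diagonal, so $e_{1\ell}=1$. At $z=1$ the left side of (\ref{eqn:local}) is the character of the symmetric algebra on $\cO(\C^n)$. Hence $\sum_je_{j\ell}=0$ for $\ell\geq2$, and in particular $e_{22}=-1$.
\end{example}

We will need a description of $\Log$ by chains of partitions, which goes back to Joyal \cite{Joy}. Suppose that to each nonempty finite set $\beta$ we attach, functorially for bijections, a vector space $W_\beta$ graded by the monomials in $z$ and $q$, with finite-dimensional graded pieces. Put $W_\pi=\bigotimes_{\beta\in\pi}W_\beta$ and
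\[
c_m=\sum_{\ell\geq1}t^\ell\ch\Big(\bigoplus_{\hat1=\pi_0>\pi_1>\cdots>\pi_m}W_{\pi_m}\Big)^{\fS_\ell},
\]
where the $\pi_i$ are partitions of $[\ell]$.

\begin{lem}\label{lem:log}
We have $\sum_{m\geq0}(-1)^mc_m=\Log(1+c_0)$.
\end{lem}

\begin{proof}
Define $a_m$ in the same way as $c_m$, using weakly decreasing chains. A weak chain with $m$ steps consists of a partition $\pi_1$ together with a weak chain with $m-1$ steps on each of its blocks. Taking invariants gives $a_m=\eta[a_{m-1}]$. Therefore $a_m=(\Theta^mp_1)[c_0]$, where $\Theta$ is the linear operator $g\mapsto g\circ\eta$ on series of symmetric functions.

Recording which steps are strict gives $a_m=\sum_i\binom mi c_i$, and so $c_m=((\Theta-1)^mp_1)[c_0]$. Since $\eta$ is $p_1$ plus terms of higher degree, $\Theta-1$ raises the order of a series. Thus $\lambda=\sum_m(-1)^m(\Theta-1)^mp_1$ converges, and $\lambda\circ\eta=\Theta\lambda=p_1$. As $c_0=\eta[\Log(1+c_0)]$, we conclude that $\lambda[c_0]=\Log(1+c_0)$.
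\end{proof}

\section{The main theorems}\label{s:MT}

For a symmetric polynomial $e\in\Z[q_1,\ldots,q_n]$, let $e(\Omega_X)\in K(X)$ be the class obtained by substituting $\wedge^i\Omega_X$ for the $i$th elementary symmetric polynomial.

\begin{thm}\label{thm:product}
Each $e_{j\ell}$ is a symmetric polynomial with integer coefficients. For a line bundle $L$ on a smooth projective variety $X$ of dimension $n$, set
\[
G_{X,L}(z,t)=\prod_{1\leq j\leq \ell}\left(1-z^jt^\ell\right)^{-\chi\left(X,\,L^{\otimes\ell}\otimes e_{j\ell}(\Omega_X)\right)}.
\]
Then for every $k\geq 1$ and all sufficiently ample $L$, the Hilbert series of $\sigma_k$ is
\begin{equation}\label{eqn:main}
H_k(t)=\Res_{z=0}\ \frac{G_{X,L}(z,t)}{1-z}\,\frac{dz}{z^{k+1}}.
\end{equation}
\end{thm}

By the \emph{Chern numbers} of $(X,L)$ we mean the integrals over $X$ of the monomials of degree $n$ in $c_1(L)$ and the Chern classes of $X$.

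\begin{cor}\label{cor:universal}
For all $n,k\geq1$ there is a polynomial $\Phi_{n,k}$ over $\Q$, in $t$ and the Chern numbers and of degree at most $k$ in the latter, such that
\[
H_k(t)=\frac{\Phi_{n,k}}{(1-t)^{k(n+1)}}
\]
for every $X$ of dimension $n$ and all sufficiently ample $L$. In particular, the Hilbert polynomial of $\sigma_k$ is a universal polynomial in $\ell$ and the Chern numbers.
\end{cor}

To state the result for surfaces, introduce a variable $u$ and the series
\begin{align*}
A&=1+(1-t)u, & B&=1+2u+(1-t)u^2,\\
R&=\sqrt{1+4uA^2/B}, & \rho&=(1+R)/2,
\end{align*}
all of which have constant term $1$. We regard $u$ as a power series in $z$ without constant term through the change of variables
\begin{equation}\label{eqn:change}
\frac{zt}{(1-t)^3}=\frac{uB^2}{A}.
\end{equation}

\begin{thm}\label{thm:surface}
For every line bundle $L$ on a smooth projective surface $X$,
\[
G_{X,L}=\left(\frac BA\right)^{\chi(L)}\left(\frac{\rho}{A}\right)^{L\cdot K}
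\left(\frac{AR}{\rho\,(\rho+A-1)}\right)^{K^2}
\left(\frac{A^2+(1-t)^2uB}{AR}\right)^{\chi(\cO_X)}.
\]
\end{thm}

At $t=1$ this expression in $u$ becomes Lehn's series for the degrees, which is one of the inputs to its proof.

\begin{example}[Curves]
For curves, Theorem \ref{thm:product} gives a closed form for the series computed recursively in \cite{ENP}. With $zt/(1-t)^2=u(1+u)$, it reads
\[
G_{X,L}=(1+u)^{\chi(L)}\left(\frac{(1+u)(1+(1-t)u)}{1+2u}\right)^{\chi(\cO_X)}.
\]
Indeed, by Riemann--Roch the logarithms of both sides are linear in $\chi(L)$ and $\chi(\cO_X)$. So it suffices to check that the right side gives the correct $H_k$ for $(\PP^1,\cO(d))$ with $d$ large. Since $t(1-z)=(t-(1-t)u)(1+(1-t)u)$, the residue (\ref{eqn:main}) becomes
\[
\frac{t^k}{(1-t)^{2k}}\Res_{u=0}\frac{t\,(1+u)^{d+1-k}}{t-(1-t)u}\,\frac{du}{u^{k+1}}
=\frac{1}{(1-t)^{2k}}\sum_{i=0}^k\binom{d+1-k}{i}t^i(1-t)^{k-i}.
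\]
The last sum is the truncation of $(1-t)^{-(d-2k+1)}$ to degrees at most $k$. This is the correct numerator, because $\sigma_k$ is arithmetically Cohen--Macaulay of codimension $d-2k+1$, and its ideal is generated in degree $k+1$ with a linear Eagon--Northcott resolution \cite{Eis}.
\end{example}

\begin{example}[Secant lines of a surface]
Let $\zeta$ denote either side of (\ref{eqn:change}), so that $u=\zeta-(3+t)\zeta^2+\cdots$. Theorem \ref{thm:surface} gives $\log G_{X,L}=\gamma_1\zeta+\gamma_2\zeta^2+\cdots$, where
\begin{align*}
\gamma_1&=(1+t)\chi(L)+t\,L\cdot K+(t^2-3t)\chi(\cO_X),\\
2\gamma_2&=-(7+12t+t^2)\chi(L)-(2+12t+t^2)L\cdot K-2tK^2\\
&\qquad+(6+36t-15t^2+6t^3-t^4)\chi(\cO_X).
\end{align*}
Therefore
\[
(1-t)^6H_2(t)=(1-t)^6+t(1-t)^3\gamma_1+t^2\left(\gamma_2+\tfrac12\gamma_1^2\right).
\]
At $t=1$ this is the double point formula $2\deg\sigma_2=d^2-10d-5L\cdot K-K^2+c_2(X)$, with $d=L\cdot L$. In degree three it gives $h_2(3)=\chi(L)\chi(L^{\otimes2})-\chi(\Omega_X\otimes L^{\otimes3})$, in agreement with \cite[Theorem~1.2]{CP}. For $(\PP^2,\cO(3))$ the right side is $1+4t+10t^2$.
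\end{example}

\section{A uniform vanishing theorem}\label{s:UV}

For a fixed $\ell$ the next statement is an instance of Fujita's vanishing theorem. We need one bound on $L$ which serves for all $\ell$.

\begin{prop}\label{prop:vanish}
Fix $k$. If $L$ is sufficiently ample, then $L$ is very ample and
\[
H^i\left(X^\ell,\cI_\ell^j\otimes L^{\boxtimes\ell}\right)=0\qquad\text{for all $i>0$, $\ell\geq1$ and $1\leq j\leq k+1$.}
\]
\end{prop}

Fix an auxiliary embedding $X\subset\PP^N$. In this section, twists by an integer or by a vector $\mathbf d\in\Z^\ell$, and Castelnuovo--Mumford regularity, refer to this embedding.

\begin{lem}\label{lem:box}
There is an integer $c\geq1$, independent of $\ell$, such that for $1\leq j\leq k+1$ and $\mathbf d\in\Z^\ell$,
\[
H^i\left(X^\ell,\cI_\ell^j(\mathbf d)\right)=0\qquad\text{whenever } i>N\cdot\#\{r : d_r<c\}.
\]
\end{lem}

\begin{proof}
Let $(Y_\ell)_{\ell\geq1}$ be either the sequence $(X^\ell)$ or one of the sequences $(D_\ell^j)$ with $1\leq j\leq k$. Let
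\[
T_\ell=\C[\,y_{ar} : 0\leq a\leq N,\ 1\leq r\leq\ell\,]
\]
be the $\Z^\ell$-graded coordinate ring of $(\PP^N)^\ell$, and let $J_\ell$ be the ideal generated by the multihomogeneous polynomials vanishing on $Y_\ell$. Every coordinate projection $X^{\ell'}\to X^\ell$ maps $Y_{\ell'}$ onto $Y_\ell$. Consequently $J=\bigcup J_\ell$ is an ideal of $T=\bigcup T_\ell$ with $J\cap T_\ell=J_\ell$. It is stable under the monoid $\mathrm{Inc}$ of strictly increasing maps of the positive integers, acting on the index $r$.

Use the lexicographic monomial order in which $y_{ar}<y_{a'r'}$ if $r<r'$, or if $r=r'$ and $a<a'$. This order is preserved by $\mathrm{Inc}$, so the initial ideal $\ini(J)$ is $\mathrm{Inc}$-stable. By \cite[Theorem~3.1]{HS}, every $\mathrm{Inc}$-stable ideal of $T$ is generated by finitely many $\mathrm{Inc}$-orbits. Hence $\ini(J)$ is generated by monomials whose exponents are all bounded by one integer $e$. A polynomial whose initial term lies in $T_\ell$ itself lies in $T_\ell$, so $\ini(J_\ell)=\ini(J)\cap T_\ell$. This ideal is therefore also generated by monomials with exponents at most $e$.

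A least common multiple of such monomials again has exponents at most $e$. By Taylor's resolution, the $\Z^\ell$-graded Betti numbers of $\ini(J_\ell)$ are supported in the box $[0,c]^\ell$ for any $c\geq(N+1)e$. The same is true of $J_\ell$ by semicontinuity \cite[Theorem~8.29]{MS}. Choose one $c\geq 1$ for the $k+1$ sequences under consideration.

The ideal sheaf $\cJ_{Y_\ell}$ of $Y_\ell$ in $(\PP^N)^\ell$ now has a finite resolution by sums of line bundles $\cO(-\mathbf c)$ with $\mathbf c\in[0,c]^\ell$. By the K\"unneth formula, $H^i(\cO(\mathbf d-\mathbf c))$ vanishes for $i>N\cdot\#\{r:d_r<c\}$. Hence $H^i(\cJ_{Y_\ell}(\mathbf d))$ vanishes in the same range. The lemma follows from the exact sequence
\[
0\to\cJ_{X^\ell}\to\cJ_{D_\ell^{j-1}}\to\cI_\ell^j\to0,
\]
in which the middle term is the structure sheaf of $(\PP^N)^\ell$ when $j=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
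We resolve $L$ by powers of $\cO_X(1)$, as in \cite[Section~3]{Ara}. Choose $b\geq1$ such that $\cO_X$ is $b$-regular. A $0$-regular sheaf $\mathcal E$ on $X$ is globally generated, and the kernel $\mathcal K$ of $H^0(\mathcal E)\otimes\cO_X\to\mathcal E$ is $b$-regular. Indeed, $H^1(\mathcal K(b-1))=0$ because $H^1(\cO_X(b-1))=0$ and $H^0(\mathcal E)\otimes H^0(\cO_X(b-1))$ surjects onto $H^0(\mathcal E(b-1))$ \cite[Theorem~1.8.5]{Laz}. For $i\geq2$ the group $H^i(\mathcal K(b-i))$ lies between $H^{i-1}(\mathcal E(b-i))=0$ and a sum of copies of $H^i(\cO_X(b-i))=0$.

Set $d=c+Nb$. If $L$ is sufficiently ample, then $L(-d)$ is $0$-regular by Fujita's theorem \cite[Theorem~1.4.35]{Laz}, and in particular $L$ is very ample. Iterating the construction above gives a resolution
\[
\cdots\to P_2\to P_1\to P_0\to L\to 0
\]
in which $P_p$ is a sum of copies of $\cO_X(d-pb)$. It is locally split, so $\cI_\ell^j\otimes P_\bullet^{\boxtimes\ell}$ resolves $\cI_\ell^j\otimes L^{\boxtimes\ell}$.

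The $p$th term of this resolution is a sum of sheaves $\cI_\ell^j(\mathbf d)$ with $d_r=d-p_rb$ and $\sum p_r=p$. The inequality $d_r<c$ forces $p_r>N$, and so $N\cdot\#\{r:d_r<c\}\leq p$. By Lemma \ref{lem:box}, the $p$th term has no cohomology in degrees greater than $p$. Breaking the resolution into short exact sequences proves the proposition.
\end{proof}

\section{Localization to the small diagonal}\label{s:LD}

Fix $k$ and $\ell$. Define an $\fS_\ell$-equivariant complex $\cC=\cC_{k,\ell}$ on $X^\ell$ by
\[
\cC^m=\bigoplus_{\hat1=\pi_0>\pi_1>\cdots>\pi_m}\cO_{D^k_{\pi_m}},
\]
with the differential
\[
(df)(\pi_0,\ldots,\pi_{m+1})=\sum_{i=1}^{m+1}(-1)^i\,f(\pi_0,\ldots,\widehat{\pi_i},\ldots,\pi_{m+1})\big|_{D^k_{\pi_{m+1}}}.
\]
The definition, and the next lemma, apply to $\C^n$ as well as to projective $X$.

\begin{lem}\label{lem:exact}
The complex $\cC$ is exact away from the small diagonal $X\subset X^\ell$.
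\end{lem}

\begin{proof}
For $\theta<\hat1$, let $U_\theta$ be the open set on which entries indexed by different blocks of $\theta$ are distinct. These sets cover the complement of the small diagonal, and on $U_\theta$ we have $D^k_\pi=D^k_{\pi\wedge\theta}$ for every $\pi$.

Give each chain the label $\tau=\pi_m\wedge\theta$. The differential weakly decreases labels. So on $U_\theta$ the complex has a finite filtration with quotients $\cO_{D^k_\tau}\otimes C_\tau$, for $\tau\leq\theta$, where $C_\tau$ is the complex of vector spaces spanned by the chains with label $\tau$. We show that every $C_\tau$ is acyclic.

Omit the fixed term $\pi_0$ from each chain. The chains with label at least $\tau$ are then the chains, including the empty one, in the poset $P=\{\pi:\tau\leq\pi<\hat1\}$. This poset has a least element, so its order complex is contractible. If $\tau=\theta$, then $C_\tau$ is, up to shift, the augmented cochain complex of $P$ and is acyclic.

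If $\tau<\theta$, the chains with label greater than $\tau$ are the chains, again including the empty one, in the upward closed subset $P'=\{\pi\in P:\pi\wedge\theta>\tau\}$. Thus $C_\tau$ is, up to shift, the relative cochain complex of $(P,P')$. The map $\pi\mapsto\pi\wedge\theta$ preserves $P'$, and $\theta\in P'$. The inequalities $\pi\geq\pi\wedge\theta\leq\theta$ now show that $P'$ is contractible \cite[\S1.5]{Qui}, so $C_\tau$ is acyclic.
\end{proof}

Let $V=\C^n$. The schemes $D_\pi^k\subset V^\ell$ are unions of linear subspaces containing the small diagonal. The complex $\cC$ on $V^\ell$ is therefore pulled back from a complex $\overline C$ of finitely generated graded modules over the coordinate ring of $V^\ell/V$, with an action of $GL(V)\times\fS_\ell$. By Lemma \ref{lem:exact}, the cohomology of $\overline C$ is finite-dimensional. Hence
\[
\varepsilon_{k\ell}(q)=\sum_m(-1)^m\ch H^m(\overline C)^{\fS_\ell}
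\]
is a symmetric polynomial with integer coefficients. Since $V^\ell\cong V\times(V^\ell/V)$ equivariantly,
\begin{equation}\label{eqn:affine}
\sum_m(-1)^m\ch\Gamma(V^\ell,\cC^m)^{\fS_\ell}=\frac{\varepsilon_{k\ell}(q)}{(1-q_1)\cdots(1-q_n)}.
\end{equation}

Now let $X$ be projective. For an equivariant coherent sheaf $\mathcal E$ on $X^\ell$ put $\chi^{\fS}(\mathcal E)=\sum_i(-1)^i\dim H^i(\mathcal E)^{\fS_\ell}$, and extend this to bounded complexes by alternating sums.

\begin{prop}\label{prop:localize}
For every line bundle $L$ on $X$,
\[
\chi^{\fS}\left(\cC_{k,\ell}\otimes L^{\boxtimes\ell}\right)=\chi\left(X,L^{\otimes\ell}\otimes\varepsilon_{k\ell}(\Omega_X)\right).
\]
\end{prop}

\begin{proof}
Let $\mathfrak d$ be the ideal of the small diagonal, and filter $\cC$ by the subcomplexes $\mathfrak d^p\cC$. Near the diagonal, local coordinates on $X$ identify $D_\pi^k$ with the corresponding arrangement in $V^\ell$, whose ideal is homogeneous in the normal coordinates. So the normal cone of the small diagonal in $D_\pi^k$ is reduced, and its fiber at $x$ is the arrangement attached to $\pi$ in $(T_xX)^\ell/T_xX$. It follows that $\mathfrak d^p\cC/\mathfrak d^{p+1}\cC$ is the complex of vector bundles associated to the frame bundle of $X$ and the complex of $GL(V)$-modules $\overline C_p$, the degree $p$ part of $\overline C$.

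Choose $p_0$ such that $\overline C_p$ is exact for $p\geq p_0$. All the graded pieces of $\mathfrak d^{p_0}\cC$ are then exact. At a point of the diagonal the $\mathfrak d$-adic completion of its stalk is therefore exact, and so is the stalk by faithful flatness. Off the diagonal $\mathfrak d^{p_0}\cC=\cC$ is exact by Lemma \ref{lem:exact}. Thus only the graded pieces with $p<p_0$ contribute to $\chi^{\fS}$.

On the diagonal, $L^{\boxtimes\ell}$ restricts to $L^{\otimes\ell}$ with the trivial action of $\fS_\ell$. The proposition follows, since $\sum_{p<p_0}\sum_m(-1)^m\ch(\overline C{}^m_p)^{\fS_\ell}=\varepsilon_{k\ell}$.
\end{proof}

\section{Proof of the product formula}\label{s:PP}

Fix $k$, and take $L$ as in Proposition \ref{prop:vanish}. For $j\leq k$ the sheaf $\cF_\ell^j\otimes L^{\boxtimes\ell}$ has no higher cohomology, and its space of sections is
\[
H^0(\cI_\ell^j\otimes L^{\boxtimes\ell})\big/H^0(\cI_\ell^{j+1}\otimes L^{\boxtimes\ell}).
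\]
By Lemma \ref{lem:polar}, the invariant part of this space has dimension $h_j(\ell)-h_{j-1}(\ell)$. We apply Lemma \ref{lem:log} to
\[
W_\beta=\bigoplus_{j=1}^kH^0\big(X^\beta,\cF_\beta^j\otimes L^{\boxtimes\beta}\big),
\]
with the $j$th summand placed in degree $z^j$. In this case
\begin{equation}\label{eqn:c0}
c_0=\sum_{j=1}^kz^j\left(H_j(t)-H_{j-1}(t)\right).
\end{equation}

Let $j\leq k$. By Lemma \ref{lem:filt} and the K\"unneth formula, $\cO_{D_\pi^j}\otimes L^{\boxtimes\ell}$ has no higher cohomology. Its sections have a filtration, compatible with permutations, whose associated graded space is the part of $W_\pi$ of degree at most $j$ in $z$. Hence $\chi^{\fS}(\cC^m_{j,\ell}\otimes L^{\boxtimes\ell})=\sum_{i\leq j}[z^it^\ell]\,c_m$, where the brackets extract a coefficient. Lemma \ref{lem:log} and Proposition \ref{prop:localize} give
\begin{equation}\label{eqn:global}
\sum_{i\leq j}[z^it^\ell]\Log(1+c_0)=\chi\left(X,L^{\otimes\ell}\otimes\varepsilon_{j\ell}(\Omega_X)\right)\qquad(j\leq k).
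\end{equation}

Now repeat the argument for $\C^n$ with the trivial line bundle, using torus characters in place of dimensions. Higher cohomology vanishes because the spaces are affine, and $1+c_0$ agrees with (\ref{eqn:local}) modulo $z^{k+1}$. With (\ref{eqn:affine}) in place of Proposition \ref{prop:localize}, we obtain $\sum_{i\leq j}e_{i\ell}=\varepsilon_{j\ell}$, where $e_{i\ell}=0$ for $i>\ell$. Here $k$ is arbitrary, so every $e_{j\ell}$ is a symmetric polynomial with integer coefficients.

Taking differences in (\ref{eqn:global}) now gives $\Log(1+c_0)\equiv\Log G_{X,L}$, and hence
\begin{equation}\label{eqn:cong}
1+c_0\equiv G_{X,L}\pmod{z^{k+1}}.
\end{equation}
By (\ref{eqn:c0}), the coefficients of $z^0,\ldots,z^k$ on the left add up to $H_k(t)$. This proves Theorem \ref{thm:product}.

\begin{proof}[Proof of Corollary \ref{cor:universal}]
Let $\mathbf c(X,L)\in\Q^r$ be the vector of Chern numbers. By Riemann--Roch there are linear maps $g_j:\Q^r\to\Q[[t]]$ such that
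\[
\log G_{X,L}=\sum_{j\geq1}g_j(\mathbf c(X,L))\left(\frac{z}{(1-t)^{n+1}}\right)^j.
\]
The cone over $\sigma_j$ has dimension at most $j(n+1)$, so $(1-t)^{j(n+1)}H_j(t)$ is a polynomial. Therefore $g_1,\ldots,g_k$ take polynomial values on every pair $(X,L)$ which satisfies (\ref{eqn:cong}), and hence on the subspace spanned by the vectors of such pairs. Extend their restrictions from this subspace to linear maps $\Q^r\to\Q[t]$. Exponentiating and applying (\ref{eqn:main}) produces $\Phi_{n,k}$.
\end{proof}

\section{Evaluation for surfaces}\label{s:ES}

In this section $X$ is a surface. For line bundles $L$ and $M$ on $X$, define
\[
Z_{L,M}(w,s)=\sum_{k\geq0}(-w)^k\chi\left(X^{[k]},\,S_sL^{[k]}\otimes M_{(k)}\otimes E^{-1}\right).
\]
For $M=\cO_X$ this is the series of G\"ottsche and Mellit \cite[Theorem~1.1]{GM} for the class $-L$. Serre duality will lead us instead to $M=K$. We determine $Z_{L,M}$ for every $M$ by their method, which plays a bound on poles against a symmetry.

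\subsection{Poles and symmetry}
Put $\xi=w/(1-s)^3$. Let $\cR\subset\Q[[w,s]]$ be the ring of series $\sum_kP_k(s)\xi^k$ in which $P_k$ is a polynomial of degree at most $2k$. The \emph{leading part} of such a series is $\sum_kP_k(1)\xi^k$. Taking leading parts is a ring homomorphism.

\begin{lem}\label{lem:poles}
The series $Z_{L,M}$ lies in $\cR$. Its leading part is
\begin{equation}\label{eqn:Lehn}
\frac{(1-\kappa)^{L\cdot K-2K^2}\,(1-2\kappa)^{(L-K)^2+3\chi(\cO_X)}}{(1-6\kappa+6\kappa^2)^{\chi(L)}},
\quad\text{where }-\xi=\frac{\kappa(1-\kappa)(1-2\kappa)^4}{(1-6\kappa+6\kappa^2)^3}.
\end{equation}
\end{lem}

\begin{proof}
If $x_1,\ldots,x_k$ are the Chern roots of $L^{[k]}$, then $S_sL^{[k]}$ has Chern character
\begin{equation}\label{eqn:sym}
\prod_{i=1}^k\frac1{1-se^{x_i}}=\prod_{i=1}^k\sum_{r\geq0}\frac{s^r(e^{x_i}-1)^r}{(1-s)^{r+1}}.
\end{equation}
As $\dim X^{[k]}=2k$, Riemann--Roch writes the coefficient of $(-w)^k$ in $Z_{L,M}$ as a linear combination of the functions $s^r/(1-s)^{k+r}$ with $0\leq r\leq 2k$. The coefficient for $r=2k$ is the top Segre number $N_k=\int s_{2k}(L^{[k]})$. So $Z_{L,M}\in\cR$, with leading part $\sum_kN_k(-\xi)^k$. Lehn's formula \cite[Conjecture~4.9]{Lehn}, proved in \cite{MOP17,MOP19,Voi}, is the statement that this sum equals (\ref{eqn:Lehn}).
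\end{proof}

Consider a family of series $F_{L,M}\in\Q[[w,s]]$, indexed by the pairs of line bundles on $X$, and put
\[
\widetilde F_{L,M}=(1-w)^{-\chi(M)}(1-s)^{\chi(L)}F_{L,M}.
\]
We call the family \emph{symmetric} if every $\widetilde F_{L,M}$ is a power series in $s$ and $ws$, and exchanging these two variables carries it to $\widetilde F_{L\otimes M,M^{-1}}$.

\begin{lem}\label{lem:symm}
If $X$ is toric, then the family $Z_{L,M}$ is symmetric.
\end{lem}

\begin{proof}
For a box of a Young diagram $\lambda$, let $a$ and $l$ be its arm and leg, and let $c$ and $r$ be its column and row, counted from zero. For an alphabet $Y$, set
\[
\Psi(w;Y)=\sum_\lambda w^{|\lambda|}\prod_{\square\in\lambda}
\frac{\prod_{y\in Y}(1-q_1^cq_2^ry)}{(q_1^{a+1}-q_2^l)(q_1^a-q_2^{l+1})}.
\]
G\"ottsche and Mellit prove \cite[Section~2.4]{GM} that
\[
\Exp\left(\frac{w+\sum_{y\in Y}y}{(1-q_1)(1-q_2)}\right)\Psi(w;Y)
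\]
is a power series in $Y$ whose coefficients are polynomials in $w$, and that it is invariant under $(w,Y)\mapsto(w^{-1},wY)$. This holds for alphabets of every size, so it is an identity of symmetric functions, and we may substitute $p_i(Y)=-s^i$. The numerator attached to a box becomes $(1-q_1^cq_2^rs)^{-1}$. Call the resulting series $\Psi^-(w;s)$; its prefactor is $\Exp\big((w-s)/((1-q_1)(1-q_2))\big)$.

Linearize $L$ and $M$. At a fixed point $p\in X$, let $\lambda_p$ and $\mu_p$ be their characters, and specialize $q_1,q_2$ to the cotangent characters. Torus localization on $X^{[k]}$ identifies the equivariant version of $Z_{L,M}$ with $\prod_p\Psi^-(w\mu_p;s\lambda_p)$. For trivial $M$ this is computed in \cite[Section~3.2]{GM}, and $M_{(k)}$ contributes one factor $\mu_p$ for each box at $p$.

By localization on $X$, the product of the prefactors is $\Exp(w\chi(M)-s\chi(L))$, with equivariant Euler characteristics. The symmetry replaces $(w\mu_p,s\lambda_p)$ by $(w^{-1}\mu_p^{-1},ws\lambda_p\mu_p)$. The coefficients of both products are Laurent polynomials on the torus, and evaluating them at the identity proves the lemma.
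\end{proof}

\begin{lem}\label{lem:unique}
A symmetric family of elements of $\cR$ is determined by its leading parts.
\end{lem}

\begin{proof}
The difference of two such families with equal leading parts is a symmetric family $F_{L,M}\in\cR$ with zero leading parts. Suppose that all of its members are divisible by $w^k$, and let $P(s)$ be the coefficient of $\xi^k$ in $F_{L,M}$. For $m<2k$, symmetry gives
\[
[w^ks^m]\widetilde F_{L,M}=[w^{m-k}s^m]\widetilde F_{L\otimes M,M^{-1}}=0.
\]
The coefficient of $w^k$ in $\widetilde F_{L,M}$ is $(1-s)^{\chi(L)-3k}P(s)$, so $s^{2k}$ divides $P$. But $\deg P\leq2k$ and $P(1)=0$, and therefore $P=0$. By induction on $k$ the family vanishes.
\end{proof}

\subsection{The closed formula}
Define $x=\xi+\cdots$ by
\begin{equation}\label{eqn:x}
\xi=\frac{xB^2}{1+a},\qquad a=s(1-s)x,\qquad B=1-2s^2x-s^3(1-s)x^2,
\end{equation}
and put
\[
b=\frac{s(1+a)^2}{(1-s)B},\qquad R=\sqrt{1-4ab},\qquad\rho=\frac{1+R}2.
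\]
After a substitution made below, $B$, $R$ and $\rho$ will become the series of Section \ref{s:MT}.

\begin{prop}\label{prop:Z}
For all line bundles $L$ and $M$ on a smooth projective surface,
\begin{equation}\label{eqn:Z}
\begin{split}
Z_{L,M}={}&\left(\frac{B}{1+a}\right)^{\chi(L)}\left(1-\frac ab\right)^{\chi(M)}(1+a)^{\chi(\cO_X)+M\cdot K-L\cdot M}\\
&\times\rho^{L\cdot K+M\cdot K-2K^2}\,(\rho+a)^{-M\cdot K}\,R^{K^2-\chi(\cO_X)}.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
By \cite[Theorem~4.1]{EGL}, the coefficients of $Z_{L,M}$ are universal polynomials in
\[
L\cdot L,\quad L\cdot M,\quad M\cdot M,\quad L\cdot K,\quad M\cdot K,\quad K^2,\quad\chi(\cO_X).
\]
The series is multiplicative under disjoint unions of surfaces. As in \cite[Theorem~4.2]{EGL}, its logarithm is therefore linear in these seven numbers. The same is true of the right side of (\ref{eqn:Z}), which we call $F_{L,M}$. On $\PP^1\times\PP^1$ the first five numbers and the constant $1$ are linearly independent functions of $(L,M)$. Also $(K^2,\chi(\cO_X))$ equals $(8,1)$ there and $(9,1)$ on $\PP^2$. So these two surfaces span all seven directions, and we may assume that $X$ is toric. By Lemmas \ref{lem:poles}--\ref{lem:unique}, three properties of $F_{L,M}$ remain to be checked.

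\emph{Membership in $\cR$.} In the expansion of $B^2/(1+a)$, the coefficient of $x^i$ is a polynomial in $s$ of degree at most $2i$. Inverting (\ref{eqn:x}) term by term gives $x\in\xi\cR$. Hence $a$, $B$ and
\begin{equation}\label{eqn:ab}
ab=\frac{s^2x(1+a)^2}{B},\qquad\frac ab=\frac{(1-s)^2xB}{(1+a)^2}
\end{equation}
lie in $\cR$. Each base in (\ref{eqn:Z}) is then an element of $\cR$ congruent to $1$ modulo $\xi$, so $F_{L,M}\in\cR$.

\emph{The leading part.} At $s=1$ both $a$ and $a/b$ vanish, while $B=1-2x$, $ab=x/(1-2x)$ and $\xi=x(1-2x)^2$. The leading part of $F_{L,M}$ is thus $B^{\chi(L)}\rho^{L\cdot K-2K^2}R^{K^2-\chi(\cO_X)}$. Substitute $x=-\kappa(1-\kappa)/(1-6\kappa+6\kappa^2)$. This gives the change of variables in (\ref{eqn:Lehn}), together with
\[
B=\frac{(1-2\kappa)^2}{1-6\kappa+6\kappa^2},\qquad R=\frac1{1-2\kappa},\qquad\rho=\frac{1-\kappa}{1-2\kappa}.
\]
The total exponent of $1-2\kappa$ is $2\chi(L)-L\cdot K+K^2+\chi(\cO_X)=(L-K)^2+3\chi(\cO_X)$, and we recover (\ref{eqn:Lehn}).

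\emph{Symmetry.} From $(1-s)B=1-s(1+a)^2$ we get $1+b=1/((1-s)B)$. Together with (\ref{eqn:x}), this gives
\[
s=\frac{b}{(1+b)(1+a)^2},\qquad ws=\frac{a}{(1+a)(1+b)^2}.
\]
So $a$ and $b$ are power series in $s$ and $ws$. Exchanging $s$ with $ws$ exchanges $a$ with $b$ and fixes $R$ and $\rho$. Dividing the two equations yields $1-w=(1-a/b)(1+a+b)/(1+b)$, and hence
\[
\widetilde F_{L,M}=(1+a)^{\mu}(1+b)^{\nu}\cdot
\frac{\rho^{L\cdot K+M\cdot K}}{(1+a+b)^{\chi(M)}(\rho+a)^{M\cdot K}}\cdot\rho^{-2K^2}R^{K^2-\chi(\cO_X)},
\]
where $\nu=\chi(M)-\chi(L)$ and, by Riemann--Roch,
\[
\mu=\chi(\cO_X)+M\cdot K-L\cdot M-\chi(L)=\chi(M^{-1})-\chi(L\otimes M).
\]
Now exchange $a$ with $b$, and replace $(L,M)$ by $(L\otimes M,M^{-1})$. The exponents $\mu$ and $\nu$ are exchanged, so only the fraction can change. Since $\chi(M^{-1})=\chi(M)+M\cdot K$, the fraction is multiplied by
\[
\left(\frac{(\rho+a)(\rho+b)}{\rho\,(1+a+b)}\right)^{M\cdot K}.
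\]
This factor is $1$, because $ab=\rho(1-\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
By (\ref{eqn:sym}) we may regard $S_tL^{[k]}$ as a rational function of $t$. The identity $te^{x_i}/(1-te^{x_i})=-1/(1-t^{-1}e^{-x_i})$ and Serre duality on the even-dimensional variety $X^{[k]}$ give
\begin{align*}
t^k\chi\left(S_tL^{[k]}\otimes\det L^{[k]}\otimes E\right)
&=(-1)^k\chi\left(S_{1/t}(L^{[k]})^\vee\otimes E\right)\\
&=(-1)^k\chi\left(S_{1/t}L^{[k]}\otimes K_{(k)}\otimes E^{-1}\right).
\end{align*}
By (\ref{eqn:hilb}) and Theorem \ref{thm:product}, the coefficients of $z^k$ in $G_{X,L}(z,t)$ and $Z_{L,K}(z,1/t)$ therefore agree when $L$ is sufficiently ample. If we twist $L$ by the $m$th power of an ample line bundle, the coefficient of $z^kt^\ell$ in either series is a polynomial in $m$. So $G_{X,L}(z,t)=Z_{L,K}(z,1/t)$ for every $L$.

Finally, set $M=K$, $w=z$, $s=1/t$ and $x=-t^2u$ in Proposition \ref{prop:Z}. Then $1+a=A$ and $B=1+2u+(1-t)u^2$, and (\ref{eqn:x}) becomes (\ref{eqn:change}). By (\ref{eqn:ab}),
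\[
ab=-\frac{uA^2}{B},\qquad 1-\frac ab=\frac{A^2+(1-t)^2uB}{A^2}.
\]
Since $\chi(K)=\chi(\cO_X)$, collecting the exponents in (\ref{eqn:Z}) gives the stated formula.
\end{proof}

\end{document}
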